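\documentclass[12pt]{article}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HF}{\mathrm{H}\mathbb{F}_2}
\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
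\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Algebraizability of Real Vector Bundles\\ in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth affine real algebraic variety of dimension $d$. We show that the class in $\KO(X(\R))$ of a cycle of codimension $c$ first appears in the $c$-th nonzero homotopy group of $\mathrm{BO}$, and we compute its leading term. This gives a criterion, valid for every $d$, for a topological bundle of rank $r$ to be algebraizable when $X(\R)$ is compact or $r\geq d-1$. For $d\leq7$ there is a single obstruction beyond $w_1$ and $w_2$. Without compactness, we prove that stable algebraizability always implies algebraizability if and only if $r=1$ or $r\geq d-1$. Finally, we solve the problem in all ranks over all fourfolds. This removes the compactness hypothesis from a theorem of H.~Wang, and expresses the term left undetermined there by an Euler characteristic.
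\end{abstract}

\tableofcontents

\section{Introduction}

Let $Y=\Spec A$ be a smooth integral affine scheme over $\R$ with a real point. Inverting the elements of $A$ that have no real zero gives a ring $\mathcal R(X)$, whose spectrum $X$ is a \emph{smooth affine real algebraic variety} in the sense of \cite{BCR,Wang}. We call $Y$ a \emph{model} of $X$. Throughout the paper $X$ is such a variety, $d$ is its dimension, and $M=X(\R)$. Vector bundles are real and of constant rank. Passing to real points gives a ring homomorphism
$$\rho:\K_0(X)\to\KO(M).$$

\begin{defn}
A topological bundle $V$ over $M$ is \emph{algebraizable} if $V\cong E(\R)$ for an algebraic bundle $E$ over $X$. It is \emph{stably algebraizable} if $V\oplus\R^k$ is algebraizable for some $k$, that is, if $[V]$ lies in the image of $\rho$.
\end{defn}

We want to recognize algebraizable bundles in terms of the algebraic cycles on $X$. A cycle $Z$ of codimension $c$ has a Borel--Haefliger class $\cl(Z)\in\HH^c(M;\Z/2)$, and these classes form the group $\HH^c_{\alg}(X;\Z/2)$. It also has a class $\cl_\C(Z)\in\HH^{2c}(M;\Z)$, obtained by restricting its complex fundamental class to $M$.

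The Stiefel--Whitney classes of an algebraizable bundle lie in $\HH^*_{\alg}(X;\Z/2)$. For $d\leq 3$ the converse was proved by Bochnak and Kucharz \cite{BK3} when $M$ is compact, and by Wang \cite{Wang} in general. It fails for $d=4$ \cite{BBK}. The main theorem of \cite{Wang}, which is our starting point, treats $d=4$ with $M$ compact. It characterizes algebraizable bundles by a condition on $p_1$ over each orientable component $M_i$ and a condition on $w_4$ over each non-orientable component $N_j$. The second condition involves maps $k'_j:\CH^2(X)\to\HH^4(N_j;\Z/2)$ which come from a motivic Postnikov tower and are not identified there. In higher dimensions there are answers for particular varieties, such as spheres \cite{Fossum} and products of two spheres. The latter case is due to Banecki \cite{Banecki}, who uses Real $K$-theory of the complexification, as we do. Complex bundles in dimension at most 7 were studied, under additional hypotheses, by Kucharz \cite{Kucharz}.

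To state our results, let
$$n_1,n_2,n_3,\ldots=1,2,4,8,9,10,12,16,\ldots$$
be the positive integers $n$ with $\pi_n\KO\neq0$. Let $\KO_{[c]}(M)$ be the group of classes that vanish on the $(n_c-1)$-skeleton of $M$, and let
$$o_c:\KO_{[c]}(M)\to\KO_{[c]}(M)/\KO_{[c+1]}(M)$$
be the projection. Its target is a subquotient of $\HH^{n_c}(M;\pi_{n_c}\KO)$, and $o_1,o_2,o_3$ are the classes $w_1,w_2,\frac12p_1$. For a cycle $Z$ of codimension $c\geq1$, put
$$\theta_c(Z)=\begin{cases}
\cl_\C(Z)+\beta\Sq^{4k-2}\Sq^1\cl(Z)&\text{if }c=4k,\\
(\Sq^{4k}+\Sq^{4k-1}\Sq^1)\cl(Z)&\text{if }c=4k+1,\\
\Sq^{4k}\cl(Z)&\text{if }c=4k+2,\\
\beta\Sq^{4k}\cl(Z)&\text{if }c=4k+3.
\end{cases}$$
Here $\beta$ is the integral Bockstein and $\Sq^{-1}=0$. Thus $\theta_c(Z)\in\HH^{n_c}(M;\pi_{n_c}\KO)$. We extend $Z\mapsto[\mco_Z]\in\K_0(X)$ linearly from subvarieties to cycles.

\begin{thm}[Theorems \ref{leading}, \ref{stable} and \ref{range}]\label{introA}
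For every cycle $Z$ of codimension $c$, the class $\rho[\mco_Z]$ lies in $\KO_{[c]}(M)$, and $o_c(\rho[\mco_Z])$ is represented by $\theta_c(Z)$.

Let $V$ have rank $r$, and suppose that $M$ is compact or $r\geq d-1$. Then $V$ is algebraizable if and only if there are cycles $Z_c$ of codimension $c$, one for each $c$ with $n_c\leq d$, such that
$$o_c\Big([V]-r-\sum_{i<c}\rho[\mco_{Z_i}]\Big)=[\theta_c(Z_c)]\qquad\text{for all such }c.$$
\end{thm}

In particular, only cycles of codimension at most about $d/2$ play a role. For $d\leq7$ the criterion takes the following form.

\begin{thm}[Theorems \ref{dim7} and \ref{range}]
Let $d\leq7$, and suppose that $M$ is compact or $r\geq d-1$. A bundle $V$ of rank $r$ is algebraizable if and only if there are $L\in\Pic(X)$ and a cycle $Z$ of codimension 2 with $w_1(V)=w_1(L)$, $w_2(V)=\cl(Z)$ and
$$\tfrac12p_1\big([V]-[L(\R)]+\rho[\mco_Z]\big)\in\beta\HH^3_{\alg}(X;\Z/2).$$
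\end{thm}

Over a compact real locus, stably algebraizable bundles are algebraizable \cite{BT}, \cite[Chapter 12]{BCR}. We determine exactly when compactness can be dropped from this statement.

\begin{thm}[Theorem \ref{range}]
Fix $d,r\geq1$. Every stably algebraizable bundle of rank $r$ over every $X$ of dimension $d$ is algebraizable if and only if $r=1$ or $r\geq d-1$.
\end{thm}

For fourfolds this leaves only rank 2, which we treat with Chow--Witt groups.

\begin{thm}[Theorem \ref{dim4}]\label{introD}
Let $d=4$. Let $M_i$ and $N_j$ be the compact orientable and the compact non-orientable components of $M$. A bundle $V$ with Stiefel--Whitney classes $w_k=w_k(V)$ is algebraizable if and only if there are $L\in\Pic(X)$, a class $\alpha\in\HH^3_{\alg}(X;\Z/2)$ and a smooth closed surface $Z\subseteq X$, possibly empty or reducible, such that the following hold for $\Sigma=Z(\R)$.
\begin{enumerate}
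\item $w_1=w_1(L)$ and $w_2=\cl(Z)$.
\item For each $i$, $\langle p_1(V),[M_i]\rangle$ is the normal Euler number of $\Sigma\cap M_i$ in $M_i$.
\item For each $j$,
$$\big\langle w_4+w_1w_3+w_1^2w_2+w_1(M)^2w_2+w_1(M)\alpha,\,[N_j]\big\rangle\equiv\chi(\Sigma\cap N_j)\pmod 2.$$
\item If $V$ has rank 2, then $[Z]\in\CH^2(X)$ lifts to a class in $\widetilde{\CH}{}^2(X,L)$ whose real cycle class is the Euler class of $V$, for some isomorphism $\det V\cong L(\R)$.
\end{enumerate}
\end{thm}

As applications, we describe $\K_0(X)$ when $M$ is compact and $d\leq7$ (Proposition \ref{K0}), and we find a non-algebraizable bundle over a compact fivefold whose Stiefel--Whitney and Pontryagin classes all vanish (Proposition \ref{fivefold}).

\begin{remark}
The criterion of Theorem \ref{introA} depends on the $K$-theory classes of the earlier cycles $Z_i$, just as Wang's depends on a class in $\CH^2(X)$. It is not a condition on their cohomology classes alone. If $M$ is noncompact, $d\geq5$ and $2\leq r\leq d-2$, it decides stable algebraizability only.
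\end{remark}

Section \ref{sec:prelim} collects the known results that we use. Section \ref{sec:stable} treats stable bundles, using homotopy fixed points of the connective covers of $\KU$. Section \ref{sec:noncompact} compares stable and unstable algebraizability and is independent of Section \ref{sec:stable}. Section \ref{sec:four} is about fourfolds, and Section \ref{sec:app} contains the applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{Real Algebraic Geometry}

The scheme $X$ is the limit of the affine open subsets of a model $Y$ that contain $M$. Its $K$-groups, Chow groups and Chow--Witt groups are the corresponding colimits. We identify a cycle on $X$ with its closure in $Y$. The manifold $M$ has the homotopy type of a finite complex of dimension at most $d$.

\begin{thm}[{\cite[Section 12.3]{BCR}}]\label{compact}
If $M$ is compact, then $\rho$ and $w_1:\Pic(X)\to\HH^1(M;\Z/2)$ are injective, and every stably algebraizable bundle is algebraizable.
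\end{thm}

Let $F^c\K_0(X)$ be the subgroup generated by the classes $[\mco_Z]$ with $Z$ of codimension at least $c$. Then $F^1\K_0(X)=\widetilde{\K}_0(X)$ is the kernel of the rank. The Chern classes $c_1$ and $c_2$ identify $F^1/F^2$ with $\CH^1(X)$ and $F^2/F^3$ with $\CH^2(X)$, and $c_2([\mco_Z])=-[Z]$ in codimension 2 \cite[Section 15.3]{Fulton}. For a line bundle $L$ and a cycle $Z$ of codimension 2, put
$$\kappa(L,Z)=[L]-1-[\mco_Z].$$
This class has determinant $L$ and second Chern class $[Z]$. Hence, for $x\in\widetilde{\K}_0(X)$,
\begin{equation}\label{kappa}
\det x=L\text{ and }c_2(x)=[Z]\quad\Longrightarrow\quad x-\kappa(L,Z)\in F^3\K_0(X).
\end{equation}
The same holds on $Y$ and on its open subsets.

\subsection{Cycle Class Maps}

The map $\cl$ is a ring homomorphism compatible with pushforward along closed immersions. For $x\in\K_0(X)$ we have $\cl(c_i(x))=w_i(\rho x)$ and $\cl_\C(c_i(x))=c_i(\rho x\otimes\C)$.

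Let $G=\Z/2$ act on $Y(\C)$ by conjugation, and let $\Z(c)$ be $\Z$ with the action $(-1)^c$. For a subvariety $Z\subseteq Y$ of codimension $c$, there is a unique class in the Borel cohomology group $\HH^{2c}_{G,Z(\C)}(Y(\C);\Z(c))$ that lifts the fundamental class of $Z(\C)$. This is the \emph{equivariant class} of $Z$. Write $\HH^*_G(M;\Z/2)=\HH^*(M;\Z/2)[\omega]$ with $\deg\omega=1$. The following formula goes back to Kahn and Krasnov.

\begin{thm}[{\cite[Theorem 1.18]{BW}}]\label{krasnov}
The restriction to $M$ of the equivariant class of $Z$, reduced modulo 2, is $\sum_{s=0}^c\Sq^{c-s}(\cl Z)\,\omega^s$.
\end{thm}

In Section \ref{sec:four} we also use $\widetilde{\CH}{}^2(Y,L)=\HH^2(Y,\K_2^{\mathrm{MW}}(L))$ and the real cycle class map
$$\gamma:\widetilde{\CH}{}^2(Y,L)\to\HH^2(M;\Z(L)).$$
A rank 2 bundle $E$ with an isomorphism $\det E\cong L$ has an Euler class in $\widetilde{\CH}{}^2(Y,L)$. Its image in $\CH^2(Y)$ is $c_2(E)$, and its image under $\gamma$ is the Euler class of $E(\R)$ \cite[Proposition 1.4.4]{AFL}.

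\subsection{Topological $K$-theory}

The group $\KO_{[c]}(M)$ is the image of $(\tau_{\geq n_c}\KO)^0(M)$. A lift of $\xi$ to the latter group has an image in $\HH^{n_c}(M;\pi_{n_c}\KO)$, and this image represents $o_c(\xi)$ in the Atiyah--Hirzebruch spectral sequence. The first $k$-invariant of $\tau_{\geq 8k}\KO$ is $\Sq^2$ composed with reduction modulo 2, and that of $\tau_{\geq8k+1}\KO$ is $\Sq^2$ \cite{Stong}. In particular, the image of $\Sq^2:\HH^{8k}(M;\Z/2)\to\HH^{8k+2}(M;\Z/2)$ represents zero in the target of $o_{4k+2}$. As generator of $\pi_{2c}\KU$ we take the class of the Koszul complex of $0\in\C^c$. We identify $\pi_{8k}\KO$ with $\pi_{8k}\KU$ by complexification.

The group $\KO_{[3]}(M)$ consists of the classes of rank zero with $w_1=w_2=0$. No differential hits $\HH^4(M;\pi_4\KO)$, because $\beta\Sq^2$ vanishes on $\HH^1$ and the column $\HH^0$ splits off. So $o_3$ is a homomorphism
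$$q=\tfrac12p_1:\KO_{[3]}(M)\to\HH^4(M;\Z).$$
It satisfies $2q=p_1$ and $q\equiv w_4\pmod2$ \cite{Thomas}. It is an isomorphism for $d\leq7$, since $\mathrm{BSpin}\to K(\Z,4)$ is 8-connected.

We will work with modules over the ring spectrum $\ko$. For such a module $T$, let $\HH^n_{\ko}(T;\pi)$ be the group of homotopy classes of $\ko$-linear maps $T\to\Sigma^n\HH\pi$. It equals $\mathrm{Hom}(\pi_nT,\pi)$ if $\pi_iT=0$ for $i<n$. It is a consequence of \cite{Stong} that $\HH^*_{\ko}(\HF;\Z/2)$ is the subalgebra $\mathcal A(1)$ of the Steenrod algebra generated by $\Sq^1$ and $\Sq^2$; see \cite{Baker}.

\begin{lemma}\label{A1}
\begin{enumerate}
\item $\HH^n_{\ko}(\HF;\pi)=0$ for $n>6$ and $\pi=\Z$ or $\Z/2$.
\item $\HH^4_{\ko}(\HF;\Z/2)=\{0,\Sq^3\Sq^1\}$, and $\Sq^3\Sq^1=\Sq^2\Sq^2$.
\item For $n=1,4,5$, the group $\HH^n_{\ko}(\HF;\Z)$ is $\{0,\beta\}$, $\{0,\beta\Sq^2\Sq^1\}$, $0$ respectively.
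\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\mathcal A(1)$ vanishes above degree 6. It has the basis $\Sq^1\Sq^2,\Sq^2\Sq^1$ in degree 3, and the basis $\Sq^1\Sq^2\Sq^1$ in degree 4. The integral groups are killed by 2. So they inject into $\mathcal A(1)$, and each of their elements is a Bockstein. Now use $\beta\Sq^1=0$.
\end{proof}

Finally, $G$ acts $\ko$-linearly on $\KU$ by conjugation, with $\pi_{2j}\KU=\Z(j)$ and $\KU^{hG}\simeq\KO$. The homotopy fixed point spectral sequence has
$$E_2=\Z[\eta,v^{\pm1}]/(2\eta),\qquad \eta\in\HH^1(G;\pi_2\KU),\quad v\in\HH^0(G;\pi_4\KU),$$
with $d_3\eta=0$, $d_3v=\eta^3$ and $E_4=E_\infty$ (see \cite{Atiyah} and \cite[Section 5.3]{Rognes}). A class in Atiyah's Real $K$-theory of a $G$-space defines a homotopy equivariant map to $\KU$. When the action on the space is trivial, this is the identification $\KO\simeq\KU^{hG}$.

\section{Stable Vector Bundles}\label{sec:stable}

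\subsection{Fixed Points of Connective Covers}

Put $n_0=0$. For $c\geq0$ consider the $\ko$-module
$$T_c=\tau_{\geq0}\big((\tau_{\geq2c}\KU)^{hG}\big).$$
We have maps $T_{c+1}\to T_c\to\KO$. We also have a map $T_c\to(\Sigma^{2c}\HZ(c))^{hG}$, which is null on $T_{c+1}$. Compose it with the forgetful map, or with reduction modulo 2 and the K\"unneth projections of $(\Sigma^{2c}\HF)^{hG}=\prod_{s\geq0}\Sigma^{2c-s}\HF$. This gives classes
$$u\in\HH^{2c}_{\ko}(T_c;\Z),\qquad a_s\in\HH^{2c-s}_{\ko}(T_c;\Z/2),$$
all of which vanish on $T_{c+1}$. The next lemma is a form of the standard calculation of connective Real $K$-theory \cite{BG,Dugger}.

\begin{lemma}\label{homotopy}
The nonzero homotopy groups of $T_c$ in degrees at most $n_c$ are the following.
\begin{enumerate}
\item If $c\equiv0,1,2\pmod4$, then $\pi_{n_c}T_c\to\pi_{n_c}\KO$ is an isomorphism, and it is the map induced by $u,a_1,a_2$ respectively. There is also a group $\Z/2$ in each nonnegative degree $n_c-4,n_c-8,\ldots$.
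\item If $c\equiv3\pmod4$, there is a group $\Z/2$ in each nonnegative degree $n_c-1,n_c-5,\ldots$.
\end{enumerate}
Each group $\Z/2$ of degree $2c-s$ in this list is detected by $a_s$.
\end{lemma}

\begin{proof}
The monomial $\eta^sv^m$ lies in $\HH^s(G;\pi_{2j}\KU)$ with $j=s+2m$, and contributes to degree $2j-s$. The spectral sequence of $\tau_{\geq2c}\KU$ consists of the rows $j\geq c$. By naturality $d_3(\eta^sv^m)=m\eta^{s+3}v^{m-1}$, which raises $j$ by one.

In the rows $j>c$, the $E_4$-page therefore agrees with that of $\KU$. There it is generated by the classes $v^{2l},\eta v^{2l},\eta^2v^{2l},2v^{2l+1}$ that lie in these rows, and all of those have degree greater than $n_c$. In the row $j=c$ we keep the kernel of $d_3$. It is generated by the classes $\eta^sv^m$ with $m$ even, that is, with $s\equiv c\pmod 4$, together with $2v^{c/2}$ in degree $n_c+2$ if $c\equiv2\pmod4$. A higher differential would land in a row $j>c$ with $s>3$, where $E_4$ vanishes. So $E_4=E_\infty$.

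The list follows, because $n_c=2c,\,2c-1,\,2c-2,\,2c-2$ for $c\equiv0,1,2,3$. The map to $(\Sigma^{2c}\HZ(c))^{hG}$ is the projection onto the row $j=c$. Moreover $\HH^s(G;\Z(c))\to\HH^s(G;\Z/2)$ is bijective for $s>0$ with $s\equiv c\pmod2$. This gives the assertions about $u$ and $a_s$.
\end{proof}

\begin{prop}\label{lift}
The map $T_c\to\KO$ has a $\ko$-linear lift $T_c\to\tau_{\geq n_c}\KO$. The resulting class $t_c\in\HH^{n_c}_{\ko}(T_c;\pi_{n_c}\KO)$ is
$$t_c=\begin{cases}
u+\varepsilon_c\,\beta\Sq^2\Sq^1a_4&\text{if }c\equiv0\pmod4,\\
a_1+\varepsilon_c\Sq^3\Sq^1a_5&\text{if }c\equiv1\pmod4,\\
a_2+\varepsilon_c\Sq^3\Sq^1a_6&\text{if }c\equiv2\pmod4,\\
\varepsilon_c\,\beta a_3&\text{if }c\equiv3\pmod4,
\end{cases}$$
for some $\varepsilon_c\in\{0,1\}$, with $\varepsilon_0=\varepsilon_1=\varepsilon_2=0$.
\end{prop}

\begin{proof}
The lift exists for $c=0$, because $T_0$ is connective. Suppose it exists for $c$. Once the formula for $t_c$ is known, it shows that $t_c$ vanishes on $T_{c+1}$. Then the restriction of the lift to $T_{c+1}$ factors through $\tau_{>n_c}\KO=\tau_{\geq n_{c+1}}\KO$, and the induction continues. So we only need to prove the formula. Write $n=n_c$, $T=T_c$ and $\pi=\pi_n\KO$.

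Suppose $c\equiv0,1,2$, and let $a$ be $u,a_1,a_2$ respectively. By Lemma \ref{homotopy}, $t_c-a$ is zero on $\pi_nT$, hence on $\tau_{\geq n}T$. If $c\leq2$, then $T=\tau_{\geq n}T$ and we are done. Otherwise we have a cofiber sequence
$$\tau_{\geq n}T\to\tau_{\geq n-4}T\xrightarrow{a_s}\Sigma^{n-4}\HF,\qquad s=2c-n+4.$$
So $t_c-a-Qa_s$ vanishes on $\tau_{\geq n-4}T$ for some $Q\in\HH^4_{\ko}(\HF;\pi)$. It therefore comes from $\tau_{\leq n-8}T$, which is a finite extension of modules $\Sigma^{n-i}\HF$ with $i\geq8$. By Lemma \ref{A1} it is zero, and $Q$ has the stated form.

Suppose $c\equiv3$. Now $\pi_nT=0$, so $t_c$ vanishes on $\tau_{\geq n}T$. In the same way, $t_c-\varepsilon_c\beta a_3$ vanishes on $\tau_{\geq n-1}T$ for some $\varepsilon_c$. It comes from $\tau_{\leq n-5}T$, which is a finite extension of modules $\Sigma^{n-i}\HF$ with $i=5,9,\ldots$. Again it is zero by Lemma \ref{A1}.
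\end{proof}

\subsection{General Theory}

\begin{thm}\label{leading}
Let $Z$ be a cycle of codimension $c\geq1$ on $X$. Then $\rho[\mco_Z]\in\KO_{[c]}(M)$, and $\theta_c(Z)$ represents $o_c(\rho[\mco_Z])$. In particular $\rho(F^c\K_0(X))\subseteq\KO_{[c]}(M)$.
\end{thm}

\begin{proof}
By additivity we may assume that $Z$ is a subvariety of $Y$, possibly singular. A finite locally free resolution of $\mco_Z$ is a complex of Real vector bundles on $Y(\C)$ that is exact off $Z(\C)$. It defines a homotopy equivariant map $\Theta\to\KU$, where $\Theta$ is the suspension spectrum of the mapping cone of $Y(\C)\setminus Z(\C)\to Y(\C)$.

The homology of $\Theta$ vanishes below degree $2c$. So the map lifts equivariantly to $\tau_{\geq2c}\KU$. The induced map $\Theta\to\Sigma^{2c}\HZ(c)$ is the equivariant class of $Z$. Indeed, it suffices to check this after forgetting the action and near smooth points of $Z(\C)$, where the resolution is equivalent to a Koszul complex. (This is the argument of Atiyah and Hirzebruch \cite{AH}.)

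Now restrict to $M$. The action on $M$ is trivial and $\Sigma^\infty M_+$ is connective, so we obtain a map $\Sigma^\infty M_+\to T_c$ that lifts $\rho[\mco_Z]$. Put $z=\cl(Z)$. Under this map $u$ pulls back to $\cl_\C(Z)$, and $a_s$ pulls back to $\Sq^{c-s}z$ by Theorem \ref{krasnov}. By Proposition \ref{lift}, the class $\rho[\mco_Z]$ lies in $\KO_{[c]}(M)$, and its image under $o_c$ is represented by the pullback $t_c(Z)$ of $t_c$.

For $c=1$ this is the assertion. For $c=4k+2$, the term containing $\varepsilon_c$ is in the image of $\Sq^2$ and can be discarded, which leaves $\Sq^{4k}z$. For $k\geq1$ the Adem relations give
$$\Sq^2\Sq^1\Sq^{4k-4}=\Sq^{4k-2}\Sq^1,\qquad \Sq^3\Sq^1\Sq^{4k-4}=\Sq^{4k-1}\Sq^1.$$
So in the remaining cases it suffices to prove that $\varepsilon_c=1$. These constants do not depend on $X$ and $Z$, and we determine them from examples. Recall that real projective spaces are affine real algebraic varieties \cite[Theorem 3.4.4]{BCR}.

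Let $c=4k$ or $4k+1$ with $k\geq1$. Take $X=(\R\mathbb P^4)^c$ and let $Z$ be a product of hyperplanes, so that $z=x_1\cdots x_c$. The class $t_c(Z)$ is killed by the first $k$-invariant of $\tau_{\geq n_c}\KO$. If $\varepsilon_c=0$, this says that $\Sq^2\Sq^{4k}z=0$. But $\Sq^2\Sq^{4k}z$ contains the monomial $x_1^4x_2^2\cdots x_c^2$ if $c=4k$, and the monomial $x_1^4x_2^2\cdots x_{c-1}^2x_c$ if $c=4k+1$. Hence $\varepsilon_c=1$.

Let $c=4k+3$. Take $X=\R\mathbb P^{n_c}$ and let $Z$ be a linear subspace of codimension $c$. By \cite[Theorem 7.4]{Adams}, the class $\lambda=1-\rho[\mco(-1)]$ has order $2^c$. So $\rho[\mco_Z]=\lambda^c=2^{c-1}\lambda$ is nonzero. If $\varepsilon_c=0$, it would lie in $\KO_{[c+1]}(\R\mathbb P^{n_c})=0$. Hence $\varepsilon_c=1$.
\end{proof}

\begin{thm}\label{stable}
Let $m$ be the number of integers $c\geq1$ with $n_c\leq d$. A bundle $V$ of rank $r$ is stably algebraizable if and only if there are cycles $Z_1,\ldots,Z_m$, with $Z_c$ of codimension $c$, such that
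$$o_c(\xi_c)=[\theta_c(Z_c)]\quad(1\leq c\leq m),\qquad\text{where }\ \xi_c=[V]-r-\sum_{i<c}\rho[\mco_{Z_i}].$$
Each of these equations ensures that the left side of the next one is defined.
\end{thm}

\begin{proof}
We have $\xi_1\in\KO_{[1]}(M)$. If $\xi_c\in\KO_{[c]}(M)$, then by Theorem \ref{leading} the $c$-th equation is equivalent to $\xi_{c+1}\in\KO_{[c+1]}(M)$. If all the equations hold, then $\xi_{m+1}\in\KO_{[m+1]}(M)=0$, so $[V]$ is in the image of $\rho$.

Conversely, if $[V]$ is in the image of $\rho$, we can write $[V]-r=\sum_{i=1}^d\rho[\mco_{Z_i}]$ with $Z_i$ of codimension $i$. Then $\xi_c\in\rho(F^c\K_0(X))\subseteq\KO_{[c]}(M)$ for every $c$, so all the equations hold.
\end{proof}

\begin{remark}
The cycles cannot always be chosen one at a time. The nonzero element of $\widetilde{\KO}(S^9)$ is algebraic on the standard sphere \cite{Fossum}. The choice $Z_1=\cdots=Z_4=0$ solves its first four equations. It does not extend to a solution of the fifth, since $\theta_5=0$ on $S^9$.
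\end{remark}

\subsection{Varieties of Dimension 7 or Less}

Let $V$ have rank $r$. Call a pair $(L,Z)$, consisting of a line bundle and a cycle of codimension 2, \emph{adapted} to $V$ if $w_1(V)=w_1(L)$ and $w_2(V)=\cl(Z)$. In this case $[V]-r-\rho\kappa(L,Z)$ lies in $\KO_{[3]}(M)$, and we put
$$q(V,Z)=q\big([V]-r-\rho\kappa(L,Z)\big)\in\HH^4(M;\Z).$$

\begin{thm}\label{dim7}
Let $d\leq7$. Then $q$ maps $\rho(F^3\K_0(X))$ isomorphically onto $\beta\HH^3_{\alg}(X;\Z/2)$. A bundle $V$ is stably algebraizable if and only if
$$q(V,Z)\in\beta\HH^3_{\alg}(X;\Z/2)$$
for some adapted pair $(L,Z)$. This condition depends only on the class of $Z$ in $\CH^2(X)$. Writing $w_i=w_i(V)$, we have
\begin{align}
2q(V,Z)&=p_1(V)+\cl_\C(Z),\label{twice}\\
q(V,Z)&\equiv w_4+w_1w_3+w_1^2w_2+\cl\big(c_4(-[\mco_Z])\big)\pmod2.\label{modtwo}
\end{align}
\end{thm}

\begin{proof}
Since $d\leq7$, we have $\KO_{[4]}(M)=0$. The first assertion is then Theorem \ref{leading}, as $\theta_3=\beta\circ\cl$. The next two assertions follow from it and from \eqref{kappa}.

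Put $\xi=[V]-r-\rho\kappa(L,Z)$. Since $c_1(\xi\otimes\C)=0$, the Whitney formula gives
$$c_2(V\otimes\C)=c_2(\xi\otimes\C)+\cl_\C(Z),$$
which is \eqref{twice}. Since $w_i(\xi)=0$ for $1\leq i\leq3$, it also gives
$$w_4([V]-[L(\R)])=w_4(\xi)+w_4(-\rho[\mco_Z]).$$
The left side is the degree 4 part of $w(V)/(1+w_1)$, namely $w_4+w_1w_3+w_1^2w_2$. This is \eqref{modtwo}.
\end{proof}

\begin{remark}
If $\HH^4(M;\Z)$ has no element of order 4, a class in it is determined by its double and its reduction modulo 2. The condition then says that $p_1(V)=-\cl_\C(Z)$ and that the right side of \eqref{modtwo} lies in $\Sq^1\HH^3_{\alg}(X;\Z/2)$.
\end{remark}

\section{Vector Bundles over Noncompact Varieties}\label{sec:noncompact}

We embed $M$ as a closed algebraic subset of some $\R^N$. A section of an algebraic bundle is called \emph{regular} if it is defined over $\mathcal R(X)$. We will use that a continuous semialgebraic function on a closed semialgebraic set has polynomial growth \cite[Proposition 2.6.2]{BCR}.

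\subsection{Vector Bundles of Rank $d-1$ or More}

We start with a relative form of the usual approximation argument.

\begin{lemma}\label{approx}
Let $E$ be an algebraic bundle over $X$, and let $\Omega\subseteq E(\R)$ be open and semialgebraic. Let $\sigma$ be a continuous section with values in $\Omega$ which agrees with a regular section $s$ outside a compact set. Then $\sigma$ is homotopic, through sections with values in $\Omega$, to a regular section.
\end{lemma}

\begin{proof}
Make $E$ a direct summand of a trivial bundle. The orthogonal projection onto $E$ is regular. The distance from $\sigma(x)$ to $E(\R)\setminus\Omega$, truncated at 1, is positive and continuous, and it is semialgebraic outside a large ball. So it exceeds $\epsilon(1+|x|^2)^{-m}$ for some $\epsilon>0$ and $m$.

The section $(1+|x|^2)^m(\sigma-s)$ has compact support. Apply the Stone--Weierstrass theorem to the algebra generated by $1/(1+|x|^2)$ and the functions $x_i/(1+|x|^2)$, and project to $E$. This gives a regular section $t$ within $\epsilon$ of $(1+|x|^2)^m(\sigma-s)$ on all of $M$. The segment from $\sigma$ to $s+(1+|x|^2)^{-m}t$ stays in $\Omega$.
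\end{proof}

It remains to control sections near infinity. We do this by modifying them along curves. The result is a geometric counterpart of Lerbet's theorems on the real cycle class map in codimensions $d$ and $d-1$ \cite{Lerbet}, on which Wang's theorem for threefolds rests.

\begin{prop}\label{section}
Let $E$ be an algebraic bundle of rank $n\geq\max(d,3)$ over $X$. Every nowhere zero continuous section $\sigma$ of $E(\R)$ is homotopic, through nowhere zero sections, to a regular one.
\end{prop}

\begin{proof}
For large $R$, the function $|x|$ is a proper submersion on $M_R=M\cap\{|x|\geq R\}$. Hence $M_R\cong B\times[R,\infty)$, where $B=M\cap\{|x|=R\}$ is a closed manifold of dimension $d-1$. We enlarge $R$ freely below. By Lemma \ref{approx} and homotopy extension, it suffices to find a regular section that is nowhere zero on $M_R$ and homotopic to $\sigma$ there.

A general regular section $s$ is transverse to the zero section, so it has finitely many zeros. If $n>d$, any two nowhere zero sections over $B$ are homotopic, and we are done.

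Let $n=d$. The only obstruction to a homotopy between $s$ and $\sigma$ over $B$ is their difference class $\delta(s,\sigma)\in\HH^{d-1}(B;\Z(\det E))$. It is dual to the signed zeros of a transverse section over $B\times[0,1]$ joining them. By Poincar\'e duality the group is a sum of cyclic groups, one for each component of $B$, each generated by the class of a point. Difference classes are additive, so it is enough to prove the following claim.

\smallskip
\emph{Given a regular section $s$ with compact zero set and a component $B_0$ of $B$, there is a regular section $s'$ with compact zero set such that $\delta(s,s')$ is the class of a point of $B_0$, with either prescribed sign.}
\smallskip

Choose a semialgebraic arc $\ell$ going to infinity in $B_0\times[R,\infty)$ whose Zariski closure in $M$ is an irreducible curve $\Gamma_0$. Let $f_1,\ldots,f_{d-1}$ be general real linear combinations of generators of the ideal of $\Gamma_0$. Put $f=(f_1,\ldots,f_{d-1})$ and $\Gamma=f^{-1}(0)\subseteq M$. By Sard's theorem, $f$ is a submersion along $\Gamma\setminus\Gamma_0$. It is also a submersion at a chosen nonsingular point of $\Gamma_0$, hence at all but finitely many points of $\Gamma_0$. For large $R$, the set $\Gamma\cap M_R$ is therefore a finite disjoint union of arcs along which $f$ is a submersion. Each meets $B$ transversally in one point, and one of them is the tail of $\ell$.

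For large $R$ there is a polynomial $h$ that is negative on this tail and positive on the other arcs. To see this, pass to the smooth projective models of the components of $\Gamma$. Each arc determines a real point of one of them and a side of that point, and different arcs give different data. If $\varpi$ is a uniformizer at such a point, the germs $\pm1,\pm\varpi$ realize all signs on its two sides. Weak approximation gives a rational function $a/b$ on $\Gamma$ with the required signs, and we take $h=ab$.

Choose regular sections $e_1,\ldots,e_{d-1}$ such that $s,e_1,\ldots,e_{d-1}$ is a basis at one point of each arc. Let $\Delta\subseteq M$ be the algebraic set where these sections are dependent. It meets each arc in a finite set, so we may assume that $\Delta\cap\Gamma\cap M_R$ is empty. Put
$$t=hs+\sum_if_ie_i,\qquad s'=\mu|f|^2s+t.$$
Here $\mu=C(1+|x|^2)^m$ is chosen so large that $\mu|f|^2|s|>|t|$ on $\Delta\cap M_R$. This is possible because $f$ and $s$ do not vanish on that closed set.

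Consider $s_\tau=(1-\tau)s+\tau s'$ on $M_R$, for $0\leq\tau\leq1$. It has no zero on $\Delta$, by the choice of $\mu$. Off $\Delta$, its coordinates in the basis $s,e_1,\ldots,e_{d-1}$ are
$$\big(1-\tau+\tau(\mu|f|^2+h),\ \tau f_1,\ \ldots,\ \tau f_{d-1}\big).$$
They vanish exactly when $f=0$, $h\leq0$ and $\tau=1/(1-h)$. This happens only on $\ell$, where $0<\tau<1$. So $s'$ has compact zero set, and the homotopy has exactly one zero on $B\times[0,1]$, which lies over $B_0$. This zero is transverse, because $h-1\neq0$ there and $f|_B$ is a local diffeomorphism there. Replacing $f_1$ by $-f_1$ reverses its sign. This proves the claim.
\end{proof}

\subsection{Vector Bundles of Smaller Rank}

Fix $r\geq2$. We construct a stably trivial bundle of rank $r$ that is not algebraizable, over a variety of dimension $r+2$.

Let $C$ be the curve $y^2=x^3-x$. Its real locus consists of an oval $C_0$, where $-1\leq x\leq0$, and a branch $C_1$, where $x\geq1$. The function $g=1-2x$ is positive on $C_0$ and negative on $C_1$. Let $\Lambda$ be the line bundle of a point of $C_0$. Embed $\Lambda^{\otimes r}\oplus\mco^r$ as a direct summand of a trivial bundle, and let $Q$ be the restriction of the sum of squares. The equation $Q(v)=g$ in the total space of $\Lambda^{\otimes r}\oplus\mco^r$ defines a smooth affine real algebraic variety $W$ of dimension $r+1$. Its real locus is an $S^r$-bundle over $C_0$ with monodromy of degree $(-1)^r$. In particular it is compact. In this subsection $X$ is the real algebraic variety defined by $W\times\Gm$, and $t$ is the coordinate on $\Gm$.

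For $k\geq2$, let $\St_k$ be the space of injective real $(r+k)\times k$ matrices. It is the complement of a determinantal variety $D$ of codimension $r+1$. It is $(r-1)$-connected, and $\pi_r\St_k$ is $\Z$ for even $r$ and $\Z/2$ for odd $r$. The generator is compatible with increasing $k$, and its cokernel bundle is $TS^r$. The nonzero homomorphism $\pi_r\St_k\to\Z/2$ is the linking number with $D$ modulo 2. For $\varphi:W(\R)\to\St_k$, let $\deg\varphi\in\Z/2$ be its value on the restriction of $\varphi$ to a fiber $S^r$.

\begin{lemma}\label{topdeg}
There is a map $\varphi:W(\R)\to\St_k$ with $\deg\varphi=1$. Two maps with isomorphic cokernel bundles have the same degree.
\end{lemma}

\begin{proof}
The generator of $\pi_r\St_k$ is fixed by multiplication by $(-1)^r$. So it extends over the mapping torus $W(\R)$, which proves the first assertion.

If $r$ is even, the Euler number of the cokernel over a fiber is, up to sign, twice the class in $\pi_r\St_k=\Z$. It therefore determines the degree. If $r$ is odd and $r\neq3,7$, then $TS^r$ is nontrivial \cite{BM}, so the cokernel is trivial over a fiber exactly when the degree is zero.

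Let $r=3$ or $7$. If $\varphi$ and $\varphi'$ have isomorphic cokernels, then $\varphi'=h\varphi$ for some $h:W(\R)\to\mathrm{GL}_{r+k}(\R)$. The monodromy shows that the class of $h|_{S^r}$ in $\pi_r\mathrm{GL}_{r+k}(\R)=\Z$ equals its own negative. So $h|_{S^r}$ is homotopic to a constant, and the degrees agree.
\end{proof}

The next proof uses the classical congruence for signatures on a fan of four orderings (cf.\ \cite{BB}), which we verify directly.

\begin{lemma}\label{algdeg}
Let $f:X(\R)\to\St_k$ be regular, and let $f_+$ and $f_-$ be its restrictions to $t=1$ and $t=-1$. Then $\deg f_+=\deg f_-$.
\end{lemma}

\begin{proof}
Multiply $f$ by the square of a common denominator. Over the field $K=\R(C)(t)$, it is then the restriction to the quadric $Q(v)=g$ of a matrix $P(v)$ of polynomials in $r+1$ variables. We may replace $P$ by $P+(g-Q)A$, where $A$ is a general constant real matrix. By generic smoothness, $P$ is then transverse to all rank strata on $\mathbb A_K^{r+1}\setminus\{Q=g\}$. So $T=P^{-1}(D)\setminus\{Q=g\}$ is finite \'etale over $K$, and $P$ has corank one along $T$. These properties spread out over a dense open subset $U\subseteq C\times\Gm$.

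For $(p,t)\in U(\R)$, let $n(p,t)$ be the number of real points of the fiber $T_{(p,t)}$ at which $Q<g$. If $p\in C_1$, this number is zero. If $p\in C_0$, it counts the transverse intersections with $D$ of the ball bounded by the fiber sphere. It is then congruent modulo 2 to $\deg f_+$ or $\deg f_-$, according to the sign of $t$.

The orthogonal sum of the trace forms $\mathrm{Tr}_{T/U}\langle1\rangle$ and $\mathrm{Tr}_{T/U}\langle g-Q\rangle$ has signature $2n(p,t)$ at $(p,t)$. Diagonalize it over $K$ as $\langle t^{m_1}b_1,\ldots,t^{m_l}b_l\rangle$, where each $b_i$ is a unit at the generic point of $C\times\{0\}$. For $p$ outside a finite set and for small $\epsilon>0$, we get
$$n(p,\epsilon)-n(p,-\epsilon)=\sum_{m_i\text{ odd}}\sign b_i(p,0).$$
The parity of the right side does not depend on $p$. Taking $p\in C_1$ shows that it is even. Taking $p\in C_0$ then gives the lemma.
\end{proof}

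\begin{thm}\label{range}
Fix $d,r\geq1$. Every stably algebraizable bundle of rank $r$ over every smooth affine real algebraic variety of dimension $d$ is algebraizable if and only if $r=1$ or $r\geq d-1$.
\end{thm}

\begin{proof}
Suppose that $V\oplus\R^k\cong E(\R)$ with $k\geq1$. If $r=1$, then $V\cong\det E(\R)$. If $r\geq\max(2,d-1)$, apply Proposition \ref{section} to the section given by the last summand $\R$. We obtain a nowhere zero regular section $s$ with $(E/\mco s)(\R)\cong V\oplus\R^{k-1}$. By induction on $k$, the bundle $V$ is algebraizable.

For the converse, let $r\geq2$ and $d=r+2$, and let $X$ be the variety constructed above. Let $V$ be trivial over $t<0$, and the cokernel of a map of degree 1 over $t>0$. Then $V$ is stably trivial. Suppose that $V\cong F(\R)$ with $F$ algebraic.

For a smooth model $W_0$ of $W$, the maps $\K_0(W_0)\to\K_0(W_0\times\Gm)\to\K_0(X)$ are surjective. So $[F]$ is the pullback of its restriction to $W\times\{1\}$. By Theorem \ref{compact}, that restriction is the class of a trivial bundle. Hence $F\oplus\mco^k\cong\mco^{r+k}$ for some $k\geq2$, and $F$ is the cokernel of a regular map $f:X(\R)\to\St_k$. By Lemma \ref{topdeg} we have $\deg f_+=1$ and $\deg f_-=0$. This contradicts Lemma \ref{algdeg}.

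For $d>r+2$, pull $V$ back to the product of $X$ with an affine space. An algebraic structure there would restrict to one on $V$.
\end{proof}

\section{Vector Bundles over Fourfolds}\label{sec:four}

In this section $d=4$, and $M$ need not be compact. Conditions 1--4 are those of Theorem \ref{introD}.

\subsection{The Stable Obstruction}

\begin{prop}\label{explicit}
Every class in $\CH^2(X)$ is represented by a smooth closed surface, possibly empty or reducible. Let $Z$ be such a surface, and let $(L,Z)$ be adapted to $V$. Then for $\alpha\in\HH^3_{\alg}(X;\Z/2)$, the equation $q(V,Z)=\beta\alpha$ is equivalent to conditions 2 and 3.
\end{prop}

\begin{proof}
Since $c_2(-[\mco_{Z'}])=[Z']$ for any cycle $Z'$ of codimension 2, every class is $c_2(E)$ for a bundle $E$ of some rank $n\geq2$ on the affine scheme $Y$. It is represented by the locus where $n-1$ general sections of $E$ are dependent. This locus is smooth, because the next degeneracy locus has codimension 6 \cite{Kleiman}.

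The group $\HH^4(-;\Z)$ vanishes on noncompact components, so we only have to check the equation on the $M_i$ and the $N_j$. Let $\iota:Z\to X$ be the inclusion and $\nu$ its normal bundle.

On $M_i$ the group is $\Z$, so $\beta\alpha=0$ there. By \eqref{twice} the equation reads $p_1(V)=-\cl_\C(Z)$. Along $\Sigma$, the normal bundle of $Z(\C)$ is $\nu(\R)\oplus\sqrt{-1}\,\nu(\R)$, and $M$ corresponds to the first summand. As $\nu$ has rank 2, the complex orientation is opposite to the direct sum orientation. Restricting the Thom class to $M$ gives $\cl_\C(Z)=-\iota_*e(\nu(\R))$. So the equation on $M_i$ is condition 2.

On $N_j$, reduction modulo 2 is injective in degree 4, and $\beta\alpha$ reduces to $\Sq^1\alpha=w_1(M)\alpha$. The Riemann--Roch theorem without denominators \cite[Theorem 15.3]{Fulton} gives
$$c([\mco_Z])=1-\iota_*\frac1{1-c_1(\nu)+c_2(\nu)}.$$
Using $\iota_*a\cdot\iota_*b=\iota_*(ab\,c_2(\nu))$, we see that the inverse of this class is $1+\iota_*(1-c_1(\nu))^{-1}$. Hence $c_4(-[\mco_Z])=\iota_*(c_1(\nu)^2)$. Now $w_1(\nu(\R))^2=w_1(M)^2|_\Sigma+w_1(\Sigma)^2$, and on a closed surface $w_1^2$ evaluates to the Euler characteristic modulo 2. Therefore
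$$\big\langle\cl(c_4(-[\mco_Z])),[N_j]\big\rangle\equiv\big\langle w_1(M)^2\cl(Z),[N_j]\big\rangle+\chi(\Sigma\cap N_j).$$
By \eqref{modtwo}, the equation on $N_j$ is condition 3.
\end{proof}

\begin{remark}
Wang's criterion is stated for the orientable bundle $V\oplus\det V$. Applying the proposition to that bundle shows that in \cite{Wang} one may take
$$\langle k'_j(z),[N_j]\rangle=\chi(Z(\R)\cap N_j)+\big\langle w_1(M)^2\cl(z),[N_j]\big\rangle\pmod 2,$$
where $Z$ is any smooth representative of $z$, the same for all $j$.
\end{remark}

\subsection{Vector Bundles of Rank 2}

We first construct a bundle with given Euler class away from finitely many points. This uses the Postnikov argument that Wang applies to threefolds.

\begin{lemma}\label{punctured}
Let $L\in\Pic(Y)$ and $\tilde e\in\widetilde{\CH}{}^2(Y,L)$. There is a function $f\in\mco(Y)$ with finitely many real zeros such that $U=\{f\neq0\}$ carries a rank 2 bundle $F$ with $\det F\cong L|_U$ and Euler class $\tilde e|_U$.
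\end{lemma}

\begin{proof}
The determinant and the Euler class identify the second $\mathbb A^1$-Postnikov stage of $\mathrm{BGL}_2$ with the twisted Eilenberg--Mac Lane space $K^{\Gm}(\K_2^{\mathrm{MW}},2)$; see \cite[Proposition 6.3]{AF}, \cite{AFe}, and the account in \cite[Section 3]{Lerbet3}. So $(L,\tilde e)$ gives a map from $Y$ to this stage. Since $\dim Y=4$, the only obstruction to lifting it to $\mathrm{BGL}_2$ is a class in $\HH^4_{\mathrm{Nis}}(Y,\mathcal F)$, where $\mathcal F$ is a twist of $\pi_3^{\mathbb A^1}\mathrm{BGL}_2$.

Invert all functions with finitely many real zeros. Every maximal ideal contains such a function, namely the sum of the squares of a set of generators. So the resulting scheme has dimension at most 3, and the obstruction vanishes on it. By continuity of Nisnevich cohomology, it vanishes on some $U=\{f\neq0\}$. A lift over the affine scheme $U$ is a vector bundle by \cite{AHW}.
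\end{proof}

To fill in the missing points we use alternating forms. An \emph{$L$-symplectic bundle} is a bundle with a nondegenerate alternating form with values in $L$. Examples are rank 2 bundles with determinant $L$, such as $H=\mco\oplus L$. A nowhere zero section of an $L$-symplectic bundle splits off $H$ as an orthogonal summand, both algebraically and topologically.

Topologically, $L$-symplectic bundles of rank $2n$ are classified by the sections of a fibration over $M$ with fiber $\mathrm{BU}(n)$, twisted by conjugation along $w_1(L)$. They have a twisted first Chern class $b\in\HH^2(M;\Z(L))$. This class is additive, it is the Euler class in rank 2, and $b(H)=0$. In rank 2 it is a complete invariant. We also use that the space of symplectic forms on $\R^{2n}$, which is homotopy equivalent to $\mathrm O(2n)/\mathrm U(n)$, has $\pi_3=0$ for $n\geq3$.

\begin{prop}\label{rank2}
If $V$ has rank 2 and satisfies conditions 1--4, then $V$ is algebraizable.
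\end{prop}

\begin{proof}
Let $\tilde e$ be the class in condition 4, and regard $V$ as $L$-symplectic through the given isomorphism. Shrink the model $Y$ so that $L$, $Z$ and $\tilde e$ are defined on it and $\tilde e$ lifts $[Z]\in\CH^2(Y)$. Take $f,U,F$ as in Lemma \ref{punctured}. The restriction $F^3\K_0(Y)\to F^3\K_0(U)$ is surjective. So by \eqref{kappa} there is a class
$$x\in2+\kappa(L,Z)+F^3\K_0(Y)\qquad\text{with }x|_U=[F].$$
By Proposition \ref{explicit} and Theorem \ref{dim7}, we have $[V]=\rho(x+y)$ for some $y\in F^3\K_0(Y)$.

\emph{Step 1: for large $m$, the class $x+m[H]$ is represented over $X$ by an $L$-symplectic bundle $E_1$ with $b(E_1)=b(V)$.} For large $m\geq2$, it is represented on $Y$ by a bundle $E_1$ with $E_1|_U\cong F\oplus H^m$. This gives an $L$-symplectic form over $U$. After multiplication by a high even power of $f$, the form extends to a regular alternating form over $Y$, which degenerates at only finitely many real points. Since $\pi_3(\mathrm O(2m+2)/\mathrm U(m+1))=0$, we can change it inside small balls around these points to a continuous nondegenerate form on $M$. By Lemma \ref{approx}, applied to $\Lambda^2E_1^\vee\otimes L$, this form is homotopic to a regular nondegenerate one. Outside the balls, $b(E_1)=\gamma(\tilde e)=b(V)$. Removing the balls does not change $\HH^2$, so the equality holds on $M$.

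\emph{Step 2: for large $m$, the class $y+m[H]$ is represented over $X$ by an $L$-symplectic bundle $E_2$ with $b(E_2)=0$.} Take a smooth projective compactification of $Y$, and remove a quadric section without real points. This defines a smooth affine real algebraic variety $\bar X$ with compact real locus, of which $X$ is a localization. Extend $L$ to $\bar X$, and extend $y$ to $\bar y\in F^3\K_0(\bar X)$. Represent $\bar y+m[H]$ by a bundle $E_2$, with $m\geq3$. By Theorem \ref{leading}, $E_2$ and $H^m$ are stably isomorphic over the 3-skeleton of $\bar X(\R)$, hence isomorphic there. The form of $H^m$ thus gives a form on $E_2$ over the 3-skeleton. It extends over the 4-cells, again because $\pi_3=0$, and the extension has $b=0$. Make it regular by Lemma \ref{approx}, and restrict to $X$.

\emph{Step 3: reduction of the rank.} A general regular section of a bundle of rank greater than 4 is nowhere zero. So we can split copies of $H$ off $E_1\oplus E_2$ until we reach an algebraic $L$-symplectic bundle $E$ of rank 4. It satisfies
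$$b(E)=b(V),\qquad\rho[E]=[V\oplus H(\R)].$$
By the first equality and $\pi_3\mathrm{BU}(2)=0$, the $L$-symplectic bundles $E(\R)$ and $V\oplus H(\R)$ are isomorphic over the 3-skeleton. They then have a difference class in $\HH^4(M;\pi_4\mathrm{BU}(2))$. The map $\pi_4\mathrm{BU}(2)\to\pi_4\mathrm{BO}$ is an isomorphism, and it carries this class to $q(\rho[E]-[V\oplus H(\R)])=0$. Hence $E(\R)\cong V\oplus H(\R)$.

In particular $E(\R)$ has a nowhere zero section. By Proposition \ref{section} it has a regular one, so $E$ is the orthogonal sum of $H$ and an algebraic $L$-symplectic bundle $F'$ of rank 2. Since $b(F')=b(V)$, we have $F'(\R)\cong V$.
\end{proof}

\begin{thm}\label{dim4}
A bundle $V$ over a smooth affine real algebraic fourfold is algebraizable if and only if conditions 1--4 hold for some $L$, $\alpha$ and $Z$. Condition 4 can be omitted if $M$ is compact, but not in general.
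\end{thm}

\begin{proof}
Suppose that $V\cong E(\R)$. Take $L=\det E$, and let $Z$ be a smooth representative of $c_2(E)$. Then conditions 1--3 hold for some $\alpha$, by \eqref{kappa}, Theorem \ref{dim7} and Proposition \ref{explicit}. In rank 2, the Euler class of $E$ gives condition 4.

Conversely, conditions 1--3 imply that $V$ is stably algebraizable. If $M$ is compact or the rank is not 2, we conclude by Theorem \ref{compact} or Theorem \ref{range}. The remaining case is Proposition \ref{rank2}. The example in Theorem \ref{range} with $r=2$ satisfies conditions 1--3 and is not algebraizable.
\end{proof}

\section{Some Applications}\label{sec:app}

\subsection{$\K_0$ of Compact Varieties}

The second part of the next statement extends the exact sequence that Wang obtained for $d=4$.

\begin{prop}\label{K0}
Suppose that $M$ is compact.
\begin{enumerate}
\item $F^c\K_0(X)=0$ whenever $n_c>d$. This bound is sharp for every $d$.
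\item If $d\leq7$, there is an exact sequence
$$0\to\beta\HH^3_{\alg}(X;\Z/2)\to\widetilde{\K}_0(X)\xrightarrow{1+c_1+c_2}1+\CH^1(X)+\CH^2(X)\to0,$$
where the last term is a group under truncated multiplication.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\rho$ is injective, so the vanishing follows from Theorem \ref{leading}. If $n_c\leq d$, a linear subspace of codimension $c$ in $\R\mathbb P^d$ has class $2^{c-1}\lambda$, which is nonzero by \cite[Theorem 7.4]{Adams}. In part 2, the classes $\kappa(L,Z)$ give surjectivity. The kernel is $F^3\K_0(X)$ by \eqref{kappa}, and Theorem \ref{dim7} identifies this group.
\end{proof}

\subsection{An Example in Dimension 5}

In dimension 4, the obstruction $q(V,Z)$ is determined by \eqref{twice} and \eqref{modtwo}. From dimension 5 on, no criterion can be stated in terms of $w_*(V)$ and $p_*(V)$ alone.

\begin{prop}\label{fivefold}
There are a fivefold $X$ with $M$ compact, connected and orientable, and a non-algebraizable bundle $V$ over $M$, such that $w(V)=1$ and $p(V)=1$.
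\end{prop}

\begin{proof}
Every closed connected orientable manifold of dimension at least 3 is the real locus of a smooth affine real algebraic variety with $\HH^1_{\alg}=0$ \cite{BKm}. Let $W$ be such a variety for the lens space $L(4,1)$. Let $X=W\times\mathbb S^1\times\mathbb S^1$, where $\mathbb S^1$ is the standard circle. Let $y$ generate $\HH^2(L(4,1);\Z)=\Z/4$, and let $\tau$ generate $\HH^2(S^1\times S^1;\Z)$.

There is a class $\xi\in\KO_{[3]}(M)$ with $q(\xi)=2y\times\tau\neq0$. Let $V$ be a bundle with reduced class $\xi$. Then $p_1(V)=4y\times\tau=0$, and $w_i(V)=0$ for $1\leq i\leq4$. Also $w_5(V)=\Sq^1w_4(V)=0$.

Suppose that $\xi$ is in the image of $\rho$. The circle has a model which is open in $\mathbb P^1$. So the projective bundle formula gives
$$\xi=\rho(x_0+x_1\lambda_1+x_2\lambda_2+x_3\lambda_1\lambda_2),$$
where $x_i\in\K_0(W)$ and $\lambda_i$ is the pullback of the class of a real point of the $i$-th circle. The class $\xi$ vanishes on $W(\R)\times S^1\times\{*\}$ and on $W(\R)\times\{*\}\times S^1$, because $q(\xi)$ does. Hence $\xi=\rho(x_3\lambda_1\lambda_2)$.

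By Theorem \ref{compact} we have $\Pic(W)=0$, so $x_3=n+x'$ with $n\in\Z$ and $x'\in F^2\K_0(W)$. The class $x'\lambda_1\lambda_2$ lies in $F^4\K_0(X)$, which is zero by Proposition \ref{K0}. So $\xi$ is pulled back from the torus. Since $\xi$ vanishes on the 3-skeleton, it is zero. This contradicts $q(\xi)\neq0$.
\end{proof}

\end{document}
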